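\documentclass[12pt]{amsart}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}

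\begin{document}

\title{Density growth and symmetry of rectifiable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a locally finite Borel measure on $\RR^n$ that is carried by countably many Lipschitz images of $\RR^m$ and may be singular to $\Haus^m$. We show that the growth of $\mu(B(x,r))/r^m$ controls the number of translation symmetries of the tangent measures of $\mu$. If $\mu(B(x,r))\leq r^mg(r)$, where $g$ is nonincreasing and
$$\int_0^1 g(r)^{-1/(m-k)}\,\frac{dr}{r}=\infty,$$
then at almost every point some tangent measure is invariant along a $(k+1)$-dimensional subspace. The test is sharp for every $0\leq k<m<n$ and every $g$. As an application, we obtain a necessary and sufficient condition for $m$-rectifiability in a class of singular measures of dimension exactly $m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\leq m<n$. All measures in this paper are locally finite Borel measures. Following Federer \cite{Federer}, a measure $\mu$ on $\RR^n$ is \emph{$m$-rectifiable} if it vanishes outside a countable union of sets $f([0,1]^m)$ with $f$ Lipschitz. It is \emph{purely $m$-unrectifiable} if every such set is $\mu$-null. No relation between $\mu$ and the Hausdorff measure $\Haus^m$ is imposed.

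When $\mu\ll\Haus^m$, the local structure of a rectifiable measure is completely known, and it is conveniently expressed through blow-ups.

\begin{definition}[tangent measures]
Let $T_{x,r}(y)=(y-x)/r$. A nonzero measure $\tau$ belongs to $\Tan(\mu,x)$ if it is a weak limit of measures $c_i(T_{x,r_i})_\#\mu$, where $c_i>0$ and $r_i\downarrow 0$. We write $\sym(\mu,x)$ for the largest $d$ such that some $\tau\in\Tan(\mu,x)$ is invariant under all translations in a $d$-dimensional linear subspace. If $\Tan(\mu,x)$ is empty, which happens only on a $\mu$-null set, we put $\sym(\mu,x)=0$.
\end{definition}

\begin{theorem}[{\cite{Preiss}; see \cite[Chapters 16 and 17]{Mattila}}]
A measure $\mu$ is $m$-rectifiable and $\mu\ll\Haus^m$ if and only if $\mu(B(x,r))/r^m$ has a positive finite limit as $r\downarrow0$ at $\mu$-a.e.~$x$. In that case, at $\mu$-a.e.~$x$, the tangent measures are multiples of Lebesgue measure on an $m$-plane. In particular, $\sym(\mu,x)=m$.
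\end{theorem}

Here $B(x,r)$ is the closed ball. Characterizations of the same class by beta numbers appear in \cite{BS16,Tolsa,AT}. Singular rectifiable measures can look very different. For instance, Garnett, Killip, and Schul \cite{GKS} found $1$-rectifiable doubling measures whose support is all of $\RR^n$. Badger and Schul posed the following question in \cite{BS16}.

\begin{problem}\label{p:main}
Characterize the $m$-rectifiable measures on $\RR^n$ without assuming that $\mu\ll\Haus^m$.
\end{problem}

For $m=1$ they proved that fast growth of the density is sufficient, and they later settled that case in full \cite{BS17}.

\begin{theorem}[{\cite[Theorem B]{BS16}}]\label{t:BS}
If $\sum_{Q\ni x}\diam Q/\mu(Q)<\infty$ at $\mu$-a.e.~$x$, where $Q$ runs over the half-open dyadic cubes of side at most $1$, then $\mu$ is $1$-rectifiable.
\end{theorem}

For $m\geq2$ much less is known. It is necessary that $\liminf_{r\downarrow0}\mu(B(x,r))/r^m>0$ almost everywhere \cite{BS15}. By a theorem of Balka and Keleti \cite{BK}, it is sufficient that this ratio grow at least like a power of $1/r$; see \cite[Corollary 1.2]{Badger}. The difficulty therefore lies with measures of packing dimension exactly $m$. Rectifiable doubling measures of this kind were recently constructed by Badger \cite{Badger}, using the square packing method of \cite{BS25}. In the opposite direction, \cite{BS25} reports a proof by Alberti and Cs\"ornyei that a particular Cantor set in $\RR^3$, with $9^j$ cubes of side $3^{-j}/j$ in generation $j$, lies in no Lipschitz image of the square. We are not aware of a published result on the local structure of general singular $m$-rectifiable measures when $m\geq2$.

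Our first theorem is such a result. Call $g:(0,1]\to[1,\infty)$ a \emph{growth function} if it is nonincreasing, and set
$$I_d(g):=\int_0^1 g(r)^{-1/d}\,\frac{dr}{r}.$$

\begin{maintheorem}\label{t:A}
Let $0\leq k<m<n$ and let $g$ be a growth function with $I_{m-k}(g)=\infty$. If $\mu$ is an $m$-rectifiable measure on $\RR^n$, then $\sym(\mu,x)\geq k+1$ at $\mu$-a.e.~$x$ for which
\begin{equation}\label{e:upper}
\limsup_{r\downarrow0}\frac{\mu(B(x,r))}{r^mg(r)}<\infty.
\end{equation}
\end{maintheorem}

There is no doubling hypothesis and no hypothesis on the support. Taking $g(r)=\log^{m-k}(e/r)$ for each $k$, we see that every direction of symmetry that a rectifiable measure lacks costs one power of the logarithm in its density.

\begin{corollary}
If $\mu$ is an $m$-rectifiable measure on $\RR^n$, then
$$\sym(\mu,x)+\limsup_{r\downarrow0}\frac{\log^+\big(\mu(B(x,r))/r^m\big)}{\log\log(1/r)}\geq m\quad\text{at $\mu$-a.e.~$x$.}$$
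\end{corollary}

Our second theorem shows that each of the $m$ integral tests in Theorem \ref{t:A} is exact. We write $\Leb^k$ for Lebesgue measure on $\RR^k$, with $\Leb^0$ a unit point mass.

\begin{maintheorem}\label{t:B}
Let $0\leq k<m<n$ and let $g$ be a growth function with $I_{m-k}(g)<\infty$.
\begin{enumerate}
\item If $\nu$ is a measure on $\RR^{n-k}$ and $\liminf_{r\downarrow0}\nu(B(y,r))/(r^{m-k}g(r))>0$ at $\nu$-a.e.~$y$, then $\Leb^k\times\nu$ is $m$-rectifiable.
\item There is a nonzero $m$-rectifiable measure $\mu$ on $\RR^n$ such that \eqref{e:upper} holds everywhere and $\sym(\mu,x)=k$ at $\mu$-a.e.~$x$.
\end{enumerate}
\end{maintheorem}

The two theorems combine to answer Problem \ref{p:main} for the following class. The case $k=0$, in which $\mu=\nu$ and no product structure is present, is included.

\begin{corollary}\label{c:char}
Let $0\leq k<m<n$, let $g$ be a growth function, and let $\nu$ be a measure on $\RR^{n-k}$ such that, at $\nu$-a.e.~$y$, we have $\sym(\nu,y)=0$ and
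$$0<\liminf_{r\downarrow0}\frac{\nu(B(y,r))}{r^{m-k}g(r)}\leq\limsup_{r\downarrow0}\frac{\nu(B(y,r))}{r^{m-k}g(r)}<\infty.$$
Then $\mu=\Leb^k\times\nu$ is $m$-rectifiable if $I_{m-k}(g)<\infty$, and it is purely $m$-unrectifiable if $I_{m-k}(g)=\infty$.
\end{corollary}

\begin{remark}
We do not solve Problem \ref{p:main} in general. Theorem \ref{t:A} is a necessary condition for all measures, but we prove a converse only in the setting of Corollary \ref{c:char}.
\end{remark}

The main difficulty in Theorem \ref{t:A} is that the derivative of a parametrization may vanish on the set that produces $\mu$, so that Rademacher's theorem gives no information. We instead decompose the domain into regions where the map is close to affine \emph{relative to the size of its averaged gradient}. This is a variant of the corona decompositions of David and Semmes \cite{DS}; see also \cite{Dorronsoro,Jones}. Convexity shows that a point lies, on average, in $O(1/a)$ regions where the gradient has size $a$. In each region we split off one invariant direction and argue by induction on $k$. The region then contributes $a^{m/(m-k)}$, which is summable when $k\geq1$. The case $k=0$ is borderline and needs a telescoping argument.

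Theorem \ref{t:A} is proved in \S2. Theorem \ref{t:B} and Corollary \ref{c:char} are proved in \S3.

\section{Proof of Theorem \ref{t:A}}

We deduce Theorem \ref{t:A} from a quantitative statement about Lipschitz images of Lebesgue measure. Let $Q_0=[0,1)^m$ and $r_j=2^{-j}$. We write $|S|$ for the Lebesgue measure of a set $S$, $u_\#S$ for the image under $u$ of Lebesgue measure on $S$, and $\|\nu\|$ for the total mass of $\nu$. Matrices carry the Hilbert--Schmidt norm.

\begin{definition}
For finite measures $\nu,\nu'$ on $\RR^n$ and $r>0$, put
$$d_r(\nu,\nu'):=\sup\left\{\int\phi\,d(\nu-\nu'):|\phi|\leq1,\ \Lip\phi\leq 1/r\right\}.$$
A \emph{$d$-plate of side $s$} is a nonnegative multiple of $\Haus^d$ restricted to a $d$-dimensional cube of side $s$, in any position. Given a parameter $L\geq1$, which we omit from the notation, and $\lambda>0$, put
$$\DD^d_r(\nu,\lambda):=\inf\big\{d_r(\nu,\rho+\sigma)+\lambda\,\#\spt\sigma\big\}.$$
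Here $\rho$ ranges over finite sums of $d$-plates of side $Lr$, and $\sigma$ over nonnegative measures with finite support.
\end{definition}

Thus $\DD^d_r(\nu,\lambda)$ is small if, at resolution $r$, most of $\nu$ consists of long plates and of clusters whose mass is much larger than $\lambda$.

\begin{theorem}\label{t:quant}
Let $0\leq k<m\leq n$, $L\geq1$, and $0<\eps<1$. If $u:Q_0\to\RR^n$ is $1$-Lipschitz and $0<g_0\leq g_1\leq\cdots$, then
$$\sum_{j=0}^\infty g_j^{-1/(m-k)}\Big(\DD^{k+1}_{r_j}(u_\#Q_0,\,g_jr_j^m)-\eps\Big)_+\leq C(m,n,L,\eps).$$
\end{theorem}

We begin with the elementary properties of $\DD$.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item The functional $\DD^d_r(\cdot,\lambda)$ is subadditive, is $1$-Lipschitz with respect to $d_r$, and is bounded by the total mass.
\item If $T$ is a similarity of ratio $c$ and $b>0$, then $\DD^d_{cr}(bT_\#\nu,b\lambda)=b\,\DD^d_r(\nu,\lambda)$.
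\item $d_r(u_\#S,v_\#S)\leq\int_S\min(2,|u-v|/r)$.
\item Let $\zeta$ be the uniform probability measure on an interval of length $Lr$, and let $\nu$ be a finite measure on $\RR^{n-1}$. Then $\DD^1_r(\zeta\times\nu,\lambda)=0$. For integers $1\leq d\leq n-1$ and $N\geq1$,
$$\DD^{d+1}_r(\zeta\times\nu,\lambda)\leq\DD^d_r(\nu,N\lambda)+\frac{2L}{N}\|\nu\|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1)--(3) follow from the definitions. The first claim in (4) follows by approximating $\nu$ with finitely supported measures. For the second, let $\rho,\sigma$ be competitors for $\DD^d_r(\nu,N\lambda)$ with cost $c$. Then $\|\sigma\|\leq\|\nu\|+c$, and $\zeta\times\rho$ is a sum of $(d+1)$-plates of side $Lr$. Let $\zeta_N$ consist of $N$ equal atoms, one in each of $N$ equal parts of the interval. The pair $\zeta\times\rho$, $\zeta_N\times\sigma$ has cost at most $c+(L/N)\|\sigma\|$. Now let $c$ decrease to $\DD^d_r(\nu,N\lambda)\leq\|\nu\|$.
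\end{proof}

We also use the Lipschitz truncation of functions of bounded variation. The version for cubes follows from the one for $\RR^m$ by subtracting the mean, rescaling, and extending.

\begin{lemma}[{see \cite[Theorem 5.34]{AFP}}]\label{l:trunc}
Let $S\subset\RR^m$ be a cube with interior $S^\circ$, let $f\in BV(S^\circ;\RR^n)$, and let $t>0$. There is a map $h:\RR^m\to\RR^n$ with $\Lip h\leq t$ and
$$|\{x\in S:h(x)\neq f(x)\}|\leq C(m,n)\,|Df|(S^\circ)/t.$$
\end{lemma}

Fix a $1$-Lipschitz map $u:Q_0\to\RR^n$. Let $E_i$ denote averaging over the dyadic cubes of side $2^{-i}$, which we call cubes of \emph{level} $i$, and put
$$F_i:=E_i(Du),\qquad M_i:=\int_{Q_0}|F_i|.$$
The numbers $M_i$ increase to a limit $M_\infty\leq\sqrt m$. For a dyadic cube $S\subseteq Q_0$, let $i_0(S)$ be its level, $\ell(S)$ its side, and $A_S$ the mean of $Du$ on $S$. For $i\geq i_0(S)$ define
$$\omega(S,i):=\sup_{l\geq0}\ \frac{2^{-l/2}}{|S|}\int_S|F_{i+l}-A_S|,\qquad a(S):=|A_S|+\omega(S,i_0(S)).$$
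Note that $a(S)\leq3\sqrt m$ and $\omega(S,i+l)\leq2^{l/2}\omega(S,i)$.

\begin{lemma}\label{l:approx}
Let $f(x)=u(x)-A_Sx$ and $i\geq i_0(S)$. With $C=C(m)$,
$$|D(E_if)|(S^\circ)\leq C\omega(S,i)|S|\quad\text{and}\quad\int_S|f-E_if|\leq C2^{-i}\omega(S,i)|S|.$$
In particular, the mean $u_S$ of $u$ on $S$ satisfies $\int_S|u-u_S|\leq Ca(S)\ell(S)|S|$.
\end{lemma}

\begin{proof}
Let $Q$ and $Q'=Q+2^{-i}e$ be adjacent cubes of level $i$ in $S$, where $e$ is a coordinate vector. Integrating $\partial_ef$ along segments gives
$$2^{-i(m-1)}(f_{Q'}-f_Q)=\int_{Q\cup Q'}\chi\,\partial_ef,$$
where $\chi$ is affine on each of $Q$ and $Q'$, equals $1$ on their common face, and equals $0$ on the two opposite faces. Write $\chi=\sum_{l\geq0}\chi_l$, with $\chi_0=E_i\chi$ and $\chi_l=E_{i+l}\chi-E_{i+l-1}\chi$ for $l\geq1$. Each $\chi_l$ is constant on cubes of level $i+l$, and $|\chi_l|\leq2^{-l}$. Therefore
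$$2^{-i(m-1)}|f_{Q'}-f_Q|\leq\sum_{l\geq0}2^{-l}\int_{Q\cup Q'}|F_{i+l}-A_S|.$$
Summing over adjacent pairs proves the first estimate.

Any two children of a cube are joined by a chain of adjacent children. Hence
$$\int_S|E_{i+l+1}f-E_{i+l}f|\leq C2^{-i-l}|D(E_{i+l+1}f)|(S^\circ)\leq C2^{-i-l/2}\omega(S,i)|S|.$$
Summing over $l\geq0$ proves the second estimate. The last assertion follows by taking $i=i_0(S)$.
\end{proof}

We now define the decomposition, which depends on a parameter $0<\delta<1/2$. Let $i_1(S)$ be the least $i\geq i_0(S)$ with $\omega(S,i)\geq\delta a(S)$, and let $i_1(S)=\infty$ if there is none. Put $s(S)=2^{-i_1(S)}$, so that $s(S)=0$ in the latter case. If $i_1(S)<\infty$, the \emph{successors} of $S$ are all its subcubes of level $i_1(S)+1$. Let $\TT$ be the smallest family that contains $Q_0$ and is closed under taking successors. We will use repeatedly that
\begin{equation}\label{e:disjoint}
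\text{for each $x$, the intervals $[i_0(S),i_1(S)]$ with $x\in S\in\TT$ are pairwise disjoint.}
\end{equation}

\begin{lemma}\label{l:packing}
Let $b>0$ and $0\leq j<j'\leq\infty$. Let $\mathcal S$ be the family of $S\in\TT$ with $b\leq a(S)<2b$ and $j\leq i_0(S)\leq i_1(S)<j'$. Then
$$\sum_{S\in\mathcal S}|S|\leq C(m,n,\delta)\left(1+\frac{\Delta(j,j')}{b}\right),\quad\text{where }\Delta(j,j'):=\sum_{l\geq0}2^{-l/4}(M_{j'+l}-M_j).$$
\end{lemma}

\begin{proof}
Let $\Psi(A)=(b^2+|A|^2)^{1/2}$. There is $c=c(m,n,\delta)>0$ such that
\begin{equation}\label{e:convex}
\Psi(B)-\Psi(A)-\nabla\Psi(A)\cdot(B-A)\geq c\,\big(|B-A|-\delta b/2\big)\quad\text{whenever }|A|\leq2b.
\end{equation}
To see this, scale so that $b=1$. The left side is nonnegative. By strict convexity and compactness, it has a positive lower bound when $|B-A|=\delta/2$, and by convexity it grows at least linearly beyond that distance.

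For $S\in\mathcal S$, the definition of $i_1(S)$ provides $l=l(S)\geq0$ with $\int_S|F_{i_1(S)+l}-A_S|\geq\delta2^{l/2}b|S|$. Put $G_i=E_i\Psi(F_{i+1})-\Psi(F_i)$, which is nonnegative by Jensen's inequality. We integrate \eqref{e:convex} over $S$ with $A=A_S$ and $B=F_{i_1(S)+l}$. The linear term vanishes, and we obtain
$$\frac{c\delta}{2}\,2^{l/2}b|S|\leq\sum_{i=i_0(S)}^{i_1(S)+l-1}\int_SG_i.$$
Fix $l$ and sum over the cubes with $l(S)=l$. If a pair $(x,i)$ occurs for $S$, then $x\in S$ and $[i_0(S),i_1(S)]$ meets $[i-l,i]$. By \eqref{e:disjoint}, this happens for at most $l+1$ cubes. Since $|A|\leq\Psi(A)\leq b+|A|$, it follows that
$$\frac{c\delta}{2}\,2^{l/2}b\sum_{l(S)=l}|S|\leq(l+1)\sum_{i=j}^{j'+l-1}\int_{Q_0}G_i\leq(l+1)(b+M_{j'+l}-M_j).$$
Divide by $2^{l/2}b$ and sum over $l$.
\end{proof}

From now until the end of the proof of Theorem \ref{t:quant}, fix $k$, $L$, $\eps$, and $(g_j)$, and abbreviate
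$$q:=\frac{m}{m-k},\qquad w_j:=g_j^{-1/m},\qquad\lambda_j:=g_jr_j^m,\qquad\DD_j(S):=\DD^{k+1}_{r_j}(u_\#S,\lambda_j).$$
Our goal is to bound $\sum_jw_j^q(\DD_j(Q_0)-\eps)_+$. We argue by induction on $k$. Thus, if $k\geq1$, we assume that Theorem \ref{t:quant} holds with $(k-1,m-1,n-1)$ in place of $(k,m,n)$. The next lemma contains the inductive step.

\begin{lemma}\label{l:region}
There exist $\delta,\kappa\in(0,1/2)$, depending only on $m,n,L,\eps$, with the following property. For $S\in\TT$ let
$$J(S):=\{j\geq0:a(S)s(S)\leq r_j\leq\kappa\,a(S)\ell(S)\}.$$
If $k=0$, then $\DD_j(S)\leq\eps|S|$ for all $j\in J(S)$. If $k\geq1$, then
$$\sum_{j\in J(S)}w_j^q\,(\DD_j(S)-\eps|S|)_+\leq C(m,n,L,\eps)\,a(S)^q|S|.$$
\end{lemma}

\begin{proof}
Write $a=a(S)$, $A=A_S$, $f(x)=u(x)-Ax$, and $\eta=\sqrt\delta$. We may assume that $J(S)\neq\emptyset$. Then $a>0$ and $i_1(S)>i_0(S)$, so $|A|\geq(1-\delta)a\geq a/2$. Until the parameters are chosen below, $C$ depends only on $m$ and $n$, and $\eta$ is small in terms of $m$ and $n$.

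\emph{Step 1: approximation.} If $i_1(S)<\infty$, let $\bar f=E_{i_1(S)-1}f$. Otherwise let $\bar f=f$. By Lemma \ref{l:approx} in the first case, and by martingale convergence in the second,
$$|D\bar f|(S^\circ)\leq C\delta a|S|\quad\text{and}\quad\int_S|f-\bar f|\leq C\delta a\,s(S)|S|.$$
Lemma \ref{l:trunc} gives a map $h$ with $\Lip h\leq\eta a$ that agrees with $\bar f$ on $S$ outside a set of measure at most $C\eta|S|$. Put $\tilde u(x)=Ax+h(x)$. By Lemma \ref{l:basic}(3),
\begin{equation}\label{e:tilde}
d_{r_j}(u_\#S,\tilde u_\#S)\leq C\eta|S|\quad\text{for all }j\in J(S).
\end{equation}

\emph{Step 2: straightening.} After permuting the coordinates of $\RR^m$ and applying an orthogonal map of $\RR^n$, we have $Ae_1=\alpha e_1$ with $a/(2\sqrt m)\leq\alpha\leq a$. Write $x=(x_1,y)$ and define $\Phi(x_1,y)=(\tilde u_1(x_1,y)/\alpha,\,y)$. Then $\Phi$ is a $C$-bi-Lipschitz homeomorphism of $\RR^m$ whose Jacobian differs from $1$ by at most $C\eta$. Hence $|\Phi(S)|\leq2|S|$, and $\Phi_\#S$ differs from Lebesgue measure on $\Phi(S)$ by at most $C\eta|S|$ in total variation. The map $U=\tilde u\circ\Phi^{-1}$ has the form
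$$U(t,y)=(\alpha t,v(t,y))\in\RR\times\RR^{n-1},$$
where $v$ is $C\eta a$-Lipschitz in $t$ and $C_0a$-Lipschitz in $y$, for some $C_0=C_0(m,n)\geq1$.

Let $0<\beta<1$, and let $\mathcal Q$ consist of those cubes $I\times Y\subset\RR\times\RR^{m-1}$ of a grid of side $\ell'=\beta\ell(S)$ that lie in $\Phi(S)$. Since $\Phi$ is bi-Lipschitz, these cubes cover $\Phi(S)$ except for a set of measure at most $C\beta|S|$. For $I\times Y\in\mathcal Q$ and $t\in I$, put $\nu_{t,Y}=v(t,\cdot)_\#Y$.

\emph{Step 3: cutting into slabs.} Let $j\in J(S)$. Cut each $I$ into intervals $I'$ of length $\theta_j=Lr_j/\alpha$ and a remainder of length at most $\theta_j\leq CL\kappa|I|/\beta$. For $t\in I'$, replacing $v(t',y)$ by $v(t,y)$ on $I'\times Y$ moves points by at most $C\eta Lr_j$. Thus
\begin{equation}\label{e:slab}
d_{r_j}\big(U_\#(I'\times Y),\ \zeta\times(\theta_j\nu_{t,Y})\big)\leq C\eta L\,|I'||Y|,
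\end{equation}
where $\zeta$ is the uniform probability measure on the interval $\alpha I'$, which has length $Lr_j$.

Let $N\geq1$ be an integer. Define $H_j(t,Y)=0$ if $k=0$, and
$$H_j(t,Y)=\DD^k_{r_j}(\nu_{t,Y},\,N\lambda_j/\theta_j)\quad\text{if }k\geq1.$$
This is a continuous function of $t$. By \eqref{e:slab} and Lemma \ref{l:basic}, for every $t\in I'$,
$$\DD^{k+1}_{r_j}\big(U_\#(I'\times Y),\lambda_j\big)\leq\theta_jH_j(t,Y)+C(\eta L+L/N)|I'||Y|.$$
We average over $t\in I'$, sum over all slabs, and add \eqref{e:tilde} and the masses neglected above. This gives
$$\DD_j(S)\leq C\Big(\eta L+\beta+\frac{L\kappa}{\beta}+\frac LN\Big)|S|+\sum_{I\times Y\in\mathcal Q}\int_IH_j(t,Y)\,dt.$$
Choose $\delta$, $\beta$, $N$, and then $\kappa<\beta/2$, so that the first term is at most $\eps|S|/2$. This proves the lemma when $k=0$. When $k\geq1$, we use $\sum_{\mathcal Q}|I||Y|\leq2|S|$ to obtain
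\begin{equation}\label{e:slices}
(\DD_j(S)-\eps|S|)_+\leq\sum_{I\times Y\in\mathcal Q}\int_I\Big(H_j(t,Y)-\frac\eps4|Y|\Big)_+dt.
\end{equation}

\emph{Step 4: induction.} Let $k\geq1$. Constants may now depend on $L$ and $\eps$. Choose $j_0\in\mathbb Z$ with $C_0a\ell'\leq2^{-j_0}<2C_0a\ell'$. Every $j\in J(S)$ satisfies $j\geq j_0$, because $\kappa<\beta$. If $Y=y_0+\ell'Q_0'$, where $Q_0'=[0,1)^{m-1}$, then $\hat v(y)=2^{j_0}v(t,y_0+\ell'y)$ is $1$-Lipschitz on $Q_0'$. By Lemma \ref{l:basic}(2),
$$H_j(t,Y)=|Y|\,\DD^k_{r_{j-j_0}}\big(\hat v_\#Q_0',\ \Gamma g_j\,r_{j-j_0}^{m-1}\big),\qquad\Gamma:=\frac{N\alpha}{L}\Big(\frac{2^{-j_0}}{\ell'}\Big)^{m-1}\leq Ca^m.$$
Apply the induction hypothesis to $\hat v$, with $\eps/4$ in place of $\eps$ and with the sequence $(\Gamma g_{j_0+i})_{i\geq0}$, where $g_j:=g_0$ for $j<0$. The exponent is unchanged, since $(m-1)-(k-1)=m-k$. We get
$$\sum_{j\in J(S)}w_j^q\Big(H_j(t,Y)-\frac\eps4|Y|\Big)_+\leq C\,\Gamma^{1/(m-k)}|Y|\leq Ca^q|Y|.$$
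Together with \eqref{e:slices}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quant}]
Take $\delta$ and $\kappa$ from Lemma \ref{l:region}. All constants below depend only on $m,n,L,\eps$.

Call $S\in\TT$ \emph{$j$-small} if $\kappa a(S)\ell(S)<r_j$. For such a cube, Lemma \ref{l:approx} and Chebyshev's inequality show that $u$ maps all of $S$, except a set of measure at most $\eps|S|/8$, into $B(u_S,Cr_j)$. Moving each value of $u$ to a nearest point in an $(\eps r_j/4)$-net of this ball gives
$$\DD_j(S)\leq\frac\eps2|S|+C\lambda_j=\frac\eps2|S|+C(r_j/w_j)^m.$$
Hence there is $c_1>0$ such that a $j$-small cube satisfies $\DD_j(S)\leq\eps|S|$ unless
\begin{equation}\label{e:small}
2c_1w_j\ell(S)\leq r_j.
\end{equation}

Fix $j$. Starting from $Q_0$, replace a cube $R$ by its successors whenever $R$ is not $j$-small and $j\notin J(R)$. Such a cube satisfies $r_j<a(R)s(R)$, so it does have successors, and the process terminates. The result is a finite partition of $Q_0$ into cubes $S\in\TT$, each of which is $j$-small or has $j\in J(S)$. If a cube $S\neq Q_0$ of the partition satisfies \eqref{e:small}, then it is a successor of some $R\in\TT$ with $\ell(S)=s(R)/2$, and $j$ belongs to
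$$K(R):=\big\{j\geq0:c_1w_j\leq2^{i_1(R)-j}<a(R)\big\}.$$
We put $K(R)=\emptyset$ when $i_1(R)=\infty$. The indices $j$ for which $Q_0$ itself satisfies \eqref{e:small} have $\sum w_j^q\leq C$. By subadditivity and the bound $\DD_j(S)\leq|S|$, we conclude that
\begin{equation}\label{e:total}
\begin{split}
\sum_{j\geq0}w_j^q(\DD_j(Q_0)-\eps)_+\leq C&+\sum_{S\in\TT}\sum_{j\in J(S)}w_j^q(\DD_j(S)-\eps|S|)_+\\
&+\sum_{R\in\TT}|R|\sum_{j\in K(R)}w_j^q.
\end{split}
\end{equation}

\emph{The case $k\geq1$.} Summing a geometric series gives $\sum_{j\in K(R)}w_j^q\leq Ca(R)^q$. By Lemma \ref{l:region}, it therefore suffices to bound $\sum_{S\in\TT}a(S)^q|S|$. The cubes with $i_1(S)=\infty$ are disjoint and contribute at most $C$. For the others, apply Lemma \ref{l:packing} with $j=0$, $j'=\infty$, and $b\leq3\sqrt m$ running over the powers of $2$. They contribute at most $C\sum_bb^{q-1}$, which is finite because $q>1$.

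\emph{The case $k=0$.} Now $q=1$, and the first double sum in \eqref{e:total} vanishes. Since $w_j$ is nonincreasing, each nonempty block
$$B_p:=\{j\geq0:2^{-p-1}<w_j\leq2^{-p}\},\qquad p\in\mathbb Z,$$
is an interval of integers $[j_p,j_p')$, possibly with $j_p'=\infty$. We must bound $\sum_p\Sigma_p$, where
$$\Sigma_p:=2^{-p}\sum_{R\in\TT}|R|\,\#(K(R)\cap B_p).$$
If $j\in K(R)\cap B_p$, then
\begin{equation}\label{e:window}
c_12^{-p-1}<2^{i_1(R)-j}<a(R)\leq3\sqrt m.
\end{equation}
In particular, $p\geq-C$ and $|i_1(R)-j|\leq P$, where $P:=|p|+C$.

Consider first the cubes $R$ that contribute to $\Sigma_p$ but do not satisfy $j_p\leq i_0(R)\leq i_1(R)<j_p'$. For these, $[i_0(R),i_1(R)]$ meets $[j_p-P,j_p]$ or $[j_p',j_p'+P]$. By \eqref{e:disjoint} their total measure is at most $2P+2$, so they contribute at most $CP^22^{-p}$.

Sort the remaining cubes by the power $b$ of $2$ with $b\leq a(R)<2b$. By \eqref{e:window}, only the values $c_12^{-p-2}\leq b\leq3\sqrt m$ occur, and
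$$\#(K(R)\cap B_p)\leq1+\log_2(2^{p+2}b/c_1)\leq C(2^pb)^{1/2}.$$
By Lemma \ref{l:packing}, these cubes contribute at most
$$C\sum_b2^{-p}(2^pb)^{1/2}\Big(1+\frac{\Delta(j_p,j_p')}{b}\Big)\leq C2^{-p/2}+C\Delta(j_p,j_p').$$
The terms $P^22^{-p}$ and $2^{-p/2}$ are summable over $p\geq-C$. Finally, an increment $M_{i+1}-M_i$ occurs in $M_{j_p'+l}-M_{j_p}$ only if $B_p$ meets $[i-l,i]$, which happens for at most $l+1$ blocks. Hence
$$\sum_p\Delta(j_p,j_p')\leq\sum_{l\geq0}(l+1)2^{-l/4}M_\infty\leq C.\qedhere$$
\end{proof}

To apply Theorem \ref{t:quant}, we need to parametrize a rectifiable measure by Lebesgue measure. The device is Brenier's theorem. Its use to produce $BV$ transport maps is not new (see, for example, \cite{CDIS}), and convex functions play a related role in G\'asp\'ar's solution of Laczkovich's problem \cite{Gaspar}.

\begin{lemma}\label{l:brenier}
If $\mu$ is $m$-rectifiable, then there are $1$-Lipschitz maps $u_i:Q_0\to\RR^n$ such that $\mu\ll\sum_i2^{-i}(u_i)_\#Q_0$.
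\end{lemma}

\begin{proof}
We may assume that $\mu$ is a probability measure on $f([0,1]^m)$, where $f:\RR^m\to\RR^n$ is Lipschitz. Using a Borel right inverse of $f|_{[0,1]^m}$, write $\mu=f_\#\nu$ with $\nu$ a probability measure on $[0,1]^m$. By Brenier's theorem \cite{Brenier}, $\nu=(\nabla\varphi)_\#Q_0$ for some convex function $\varphi$. The gradient of a convex function is locally of bounded variation. By Lemma \ref{l:trunc}, there are Lipschitz maps $h_i$ such that almost every $x\in Q_0$ satisfies $\nabla\varphi(x)=h_i(x)$ for some $i$. Hence a set that is null for every $(f\circ h_i)_\#Q_0$ is $\mu$-null. To make the maps $1$-Lipschitz, cut $Q_0$ into small cubes and rescale each of them to $Q_0$.
\end{proof}

We recall two facts about tangent measures, due to Preiss \cite{Preiss}; see \cite[14.5, 14.6, and 14.16]{Mattila}.
\begin{itemize}
\item[(T1)] If $\mu'\ll\mu$, then $\Tan(\mu',x)=\Tan(\mu,x)$ at $\mu'$-a.e.~$x$.
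\item[(T2)] At $\mu$-a.e.~$x$, we have $\Tan(\tau,z)\subseteq\Tan(\mu,x)$ for all $\tau\in\Tan(\mu,x)$ and all $z\in\spt\tau$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:A}]
By Lemma \ref{l:brenier}, $\mu$ is carried by countably many Borel sets, on each of which it is mutually absolutely continuous with a measure $u_\#Q_0$. By (T1) and differentiation of measures, we may assume that $\mu=u_\#Q_0$ with $u$ $1$-Lipschitz. It suffices to prove the conclusion almost everywhere on
$$E:=\{x:\mu(B(x,r))\leq\Lambda r^mg(r)\text{ for all }0<r\leq1\}$$
for each fixed $\Lambda<\infty$.

\emph{Step 1: choice of scales.} With $g_j=g(r_j)$, the series $\sum_jg_j^{-1/(m-k)}$ diverges. For each $i\geq1$, apply Theorem \ref{t:quant} with $L=16^i$ and $\eps=4^{-i}/2$. We obtain a scale $t_i\leq1/(2i)$, a finite sum $\rho_i$ of $(k+1)$-plates of side $16^it_i$, and a finitely supported measure $\sigma_i$, such that
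\begin{equation}\label{e:scales}
d_{t_i}(\mu,\rho_i+\sigma_i)+t_i^mg(t_i)\,\#\spt\sigma_i\leq4^{-i}.
\end{equation}
Restrict each plate of $\rho_i$ to the $4^it_i$-neighborhood of its relative boundary, and call the sum of these restrictions $\rho_i'$. Since $\|\rho_i\|\leq2$, we have $\|\rho_i'\|\leq C4^{-i}$.

\emph{Step 2: blow-up.} Put $\mu_i(x)=\mu(B(x,t_i))$. Covering a ball by sets of diameter at most $t_i$ shows that, for all $y\in\RR^n$ and $R\geq1$,
\begin{equation}\label{e:cover}
\int_{B(y,Rt_i)}\frac{d\mu(x)}{\mu_i(x)}\leq CR^n,\quad\text{and hence}\quad\int\frac{\xi(B(x,Rt_i))}{\mu_i(x)}\,d\mu(x)\leq CR^n\|\xi\|
\end{equation}
for every finite measure $\xi$. Let $\mathcal F\subset C_c^1(\RR^n)$ be a countable family that determines weak convergence of measures. We claim that $\mu$-a.e.~$x\in E$ has the following properties:
\begin{enumerate}
\item[(a)] $\dist(x,\spt\sigma_i)/t_i\to\infty$;
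\item[(b)] $\rho_i'(B(x,Rt_i))/\mu_i(x)\to0$ for every $R$;
\item[(c)] $Z_i(x)/\mu_i(x)\to0$ for every $\phi\in\mathcal F$, where $Z_i(x):=\int\phi\circ T_{x,t_i}\,d(\mu-\rho_i-\sigma_i)$;
\item[(d)] $\liminf_{i\to\infty}\sum_{l\geq0}2^{-l(n+1)}\mu(B(x,2^lt_i))/\mu_i(x)<\infty$.
\end{enumerate}
The points of $E$ within distance $it_i$ of $\spt\sigma_i$ are covered by $\#\spt\sigma_i$ balls of radius $2it_i$ centered on $E$. By \eqref{e:scales} and the monotonicity of $g$, they have measure at most $\Lambda(2i)^m4^{-i}$. Thus (a) follows from the Borel--Cantelli lemma. By \eqref{e:cover}, the functions in (b) have summable integrals and the sums in (d) have bounded integrals. This gives (b) and, by Fatou's lemma, (d). For (c), write
$$\int\frac{|Z_i|}{\mu_i}\,d\mu=\int\psi_i\,d(\mu-\rho_i-\sigma_i),\qquad\psi_i(y):=\int\frac{\operatorname{sgn}Z_i(x)}{\mu_i(x)}\,\phi\Big(\frac{y-x}{t_i}\Big)\,d\mu(x).$$
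By \eqref{e:cover}, $|\psi_i|+t_i|\nabla\psi_i|\leq C_\phi$. So the integral is at most $C_\phi4^{-i}$, and (c) follows.

Fix $x\in E$ satisfying (a)--(d) and (T2). By (d), along a subsequence, $(T_{x,t_i})_\#\mu/\mu_i(x)$ converges to a measure $\tau$ with $\tau(B(0,1))\geq1$. Thus $\tau\in\Tan(\mu,x)$. By (a) and (c), the measures $(T_{x,t_i})_\#\rho_i/\mu_i(x)$ converge to $\tau$ as well.

\emph{Step 3: finding the subspace.} Let $\mathbb G$ be the Grassmannian of $(k+1)$-dimensional subspaces of $\RR^n$, and let $\pi_V$ be the orthogonal projection onto $V\in\mathbb G$. Call a measure on $\RR^n\times\mathbb G$ \emph{ruled} if it is invariant under $(y,V)\mapsto(y+\pi_Vh,V)$ for every $h\in\RR^n$. This property is preserved by weak limits, by translations and dilations in $y$, and by restriction to sets $\RR^n\times O$.

Lift $(T_{x,t_i})_\#\rho_i/\mu_i(x)$ to $\RR^n\times\mathbb G$ by recording the direction of each plate. A subsequence of the lifts converges to a measure $\tilde\tau$ with marginal $\tau$. Translating a plate along itself by at most $|h|$ changes the integral of a test function only through the part of the plate within distance $|h|$ of its boundary. By (b), the rescaled mass of these parts tends to zero on bounded sets. Hence $\tilde\tau$ is ruled.

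For each $l\geq1$, partition $\mathbb G$ into finitely many Borel sets $O$ of diameter at most $1/l$. The measures $\tau_O=\tilde\tau(\,\cdot\times O)$ add up to $\tau$. By (T1), we can choose $z\in\spt\tau$ and $\tau'\in\Tan(\tau,z)$ so that, for each $l$, some member $O_l$ of the $l$-th partition satisfies $\tau'\in\Tan(\tau_{O_l},z)$. It follows that $\tau'$ is the marginal of a ruled measure on $\RR^n\times\overline{O_l}$. Along a subsequence, the sets $\overline{O_l}$ converge to a point $V\in\mathbb G$. Then $\tau'\times\delta_V$ is ruled, which means that $\tau'$ is invariant under translations in $V$. Since $\tau'\in\Tan(\mu,x)$ by (T2), we conclude that $\sym(\mu,x)\geq k+1$.
\end{proof}

\section{Proof of Theorem \ref{t:B}}

Both parts of Theorem \ref{t:B} follow from the next lemma. It is a version for measures of the square packing criterion \cite[Theorem 2.5]{BS25}. Only the total number of pieces in each generation matters here, and there is no loss from rounding.

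\begin{lemma}\label{l:partition}
Let $d\geq1$ be an integer and let $\nu$ be a finite measure carried by a bounded Borel set $K$ in a Euclidean space. Let $\mathcal P_0=\{K\},\mathcal P_1,\mathcal P_2,\dots$ be finite partitions of $K$ into nonempty Borel sets, each refining the previous one, such that the sets in $\mathcal P_j$ have diameter at most $\delta_j$. If
$$\sum_{j\geq1}\delta_{j-1}(\#\mathcal P_j)^{1/d}<\infty,$$
then $\nu$ is $d$-rectifiable.
\end{lemma}

\begin{proof}
We may assume that $\|\nu\|=1$. Let $Z:[0,1)^d\to[0,1)$ interleave the binary digits of the coordinates. This map preserves Lebesgue measure, and the preimage of a $2^d$-adic interval of length $2^{-di}$ is a dyadic cube of side $2^{-i}$. Up to a null set, any interval $I\subseteq[0,1)$ is a union of $2^d$-adic intervals, with at most $2^{d+1}$ of each length $2^{-di}\leq|I|$. For $d\geq2$, summing a geometric series shows that $Z^{-1}(I)$ has perimeter at most $C|I|^{1-1/d}$. The same bound is obvious for $d=1$.

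To the sets $P\in\mathcal P_j$ assign intervals $I_P$ of length $\nu(P)$ that partition $[0,1)$ and are nested in the same way as the sets $P$. Choose points $c_P\in P$, and let $u_j=c_P$ on $Z^{-1}(I_P)$. Then $|u_j-u_{j-1}|\leq\delta_{j-1}$. By H\"older's inequality, the total variation of $u_j-u_{j-1}$ is at most
$$C\delta_{j-1}\sum_{P\in\mathcal P_j}\nu(P)^{1-1/d}\leq C\delta_{j-1}(\#\mathcal P_j)^{1/d}.$$
Thus $u_j$ converges uniformly to a map $u$ of bounded variation, and
$$u_\#[0,1)^d=\lim_{j\to\infty}\sum_{P\in\mathcal P_j}\nu(P)\delta_{c_P}=\nu.$$
By Lemma \ref{l:trunc}, $u$ agrees with Lipschitz maps outside sets of arbitrarily small measure. The images of these maps carry $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Let $d=m-k$. If $\nu$ is $d$-rectifiable, then $\Leb^k\times\nu$ is clearly $m$-rectifiable.

(1) The measure $\nu$ is carried by the compact sets
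$$K_R=\{y\in B(0,R):\nu(B(y,r))\geq r^dg(r)/R\text{ for all }0<r\leq1/R\},\qquad R=1,2,\dots.$$
For large $j$, at most $C_R2^{jd}/g(2^{-j})$ dyadic cubes of side $2^{-j}$ meet $K_R$. Since $I_d(g)<\infty$, the series $\sum_jg(2^{-j})^{-1/d}$ converges. Hence Lemma \ref{l:partition} applies to the restriction of $\nu$ to $K_R$.

(2) Let $b=2^{d+1}$ and $s_j=b^{-j}g(b^{-j})^{-1/d}$, so that $s_{j+1}\leq s_j/b$. Construct a Cantor set $K\subset\RR$ by starting from $[0,s_0]$ and replacing each interval $[x,x+s_j]$ of generation $j$ by the $b/2$ intervals
$$[x+2is_j/b,\ x+2is_j/b+s_{j+1}],\qquad0\leq i<b/2.$$
Distinct intervals of generation $j\geq1$ are at least $s_{j-1}/b\geq s_j$ apart. The set $K^{d+1}$ has $(b/2)^{j(d+1)}=b^{jd}$ cubes in generation $j$. Let $\nu$ give each of them mass $b^{-jd}$, and let $\mu=\Leb^k\times\nu$ on $\RR^{m+1}\subseteq\RR^n$. Because
$$\sum_{j\geq1}s_{j-1}b^j=b\sum_{j\geq0}g(b^{-j})^{-1/d}<\infty,$$
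Lemma \ref{l:partition} shows that $\nu$ is $d$-rectifiable. Thus $\mu$ is $m$-rectifiable.

If $s_{j+1}\leq r<s_j$, then a ball of radius $r$ meets boundedly many cubes of generation $j$, so its $\nu$-measure is at most $Cb^{-(j+1)d}$. Moreover, $b^{-(j+1)d}\leq r^dg(r)$. Indeed, this is clear when $r\geq b^{-j-1}$, and otherwise $r^dg(r)\geq s_{j+1}^dg(b^{-j-1})=b^{-(j+1)d}$. Therefore \eqref{e:upper} holds everywhere.

Every tangent measure $\tau$ of $\mu$ is invariant along the first $k$ coordinates. We check that it has no other invariant direction. Given a small $r>0$, let $j$ be least with $s_j\leq r/10$. The intervals of generation $j$ have length at most $r/10$ and are at least $r/(10b)$ apart. So every interval of length $r$ contains an open interval of length $r/(10b)$ that misses $K$. Passing to a limit, for each coordinate $i>k$ we find a nonempty open interval $J$ with $\tau(\{y:y_i\in J\})=0$. If $\tau$ were invariant along a vector with nonzero $i$-th coordinate, then translates of this slab would force $\tau=0$. Hence $\sym(\mu,x)=k$ wherever $\Tan(\mu,x)\neq\emptyset$.
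\end{proof}

\begin{proof}[Proof of Corollary \ref{c:char}]
The convergent case is Theorem \ref{t:B}(1). Suppose that $I_{m-k}(g)=\infty$. Every tangent measure of $\mu$ at $(t,y)$ has the form $\Leb^k\times\tau$ with $\tau\in\Tan(\nu,y)$. If it is invariant along a vector outside $\RR^k\times\{0\}$, then $\tau$ is invariant along a line. Hence $\sym(\mu,x)\leq k$ at $\mu$-a.e.~$x$, and \eqref{e:upper} also holds almost everywhere. By (T1), both properties pass to the restriction of $\mu$ to any Lipschitz image of $[0,1]^m$. That restriction is $m$-rectifiable, so Theorem \ref{t:A} forces it to be zero.
\end{proof}

\end{document}
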